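\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\hg}{\hat\gamma}
\newcommand{\lb}{\underline{b}}
\newcommand{\lz}{\underline{z}}
\newcommand{\Nad}{N^{\mathrm{ad}}}
\newcommand{\Nst}{N^{\mathrm{st}}}
\newcommand{\dn}[1]{\lfloor #1\rfloor_d}
\newcommand{\up}[1]{\lceil #1\rceil_d}
\newcommand{\alg}{\texttt{LASE}}
\allowdisplaybreaks

\title{Breaking the Adaptivity Barrier in Batched Nonparametric Bandits:\\
The Price of Unknown Margin and Smoothness, Counted in Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

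\begin{document}
\maketitle

\begin{abstract}
We ask how many batches a nonparametric contextual bandit policy needs in order to match the regret of an $M$-batch oracle that knows the margin parameter $\alpha$ and the smoothness $\beta$. It is known that $M$ batches leave a polynomial gap. We show that if $\beta$ is known and $\alpha\beta\le d/2$, where $d$ is the covariate dimension, then $M+2$ batches close the gap for every $M\ge3$, while $M+1$ in general do not. The batch sizes must depend on the data: a grid fixed in advance needs a number of extra batches that is linear in $M$. The threshold $d/2$ is sharp, and for every interval of margins we determine the required number of batches up to an additive absolute constant. Finally, if $\beta$ is also unknown and $\alpha\beta$ stays strictly below $d/2$, then $M+O(1)$ batches still suffice, with no self-similarity assumption. The policies use the fact that the difficulty of the remaining problem can be measured before the problem itself can be solved.
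\end{abstract}

\section{Introduction}

Sequential learning algorithms are tuned to parameters that the learner rarely knows. In nonparametric contextual bandits these are the H\"older exponent $\beta$ of the mean rewards and the margin exponent $\alpha$, which controls how often the two arms are nearly tied. With $d$-dimensional covariates, the minimax regret over $T$ rounds is $T^{1-\gamma}$, where
\[
\gamma=\frac{\beta(1+\alpha)}{2\beta+d}.
\]
A learner who sees every reward immediately attains this rate without knowing $\alpha$ \citep{rigollet2010,perchet2013}.

Batching changes the picture. If rewards are revealed in $M$ batches and the parameters are known, the optimal regret is $T^{(1-\gamma)/(1-\gamma^M)}$ up to logarithms \citep{jiang2024}. \citet{jiang2025} discovered an \emph{adaptivity barrier}: an $M$-batch policy that does not know $\alpha$ loses a further power of $T$. In the cases they solve, the optimal policy fixes its batch sizes in advance. They leave open the power of data-dependent batch sizes for general sets of margins that reach below $d/(2\beta)$, and adaptation to $\alpha$ and $\beta$ together.

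An experimenter who faces this barrier can often schedule another interim analysis. This suggests the following question:
\begin{center}
\emph{How many additional batches make up for not knowing the margin and the smoothness?}
\end{center}

The answer depends on whether $\gamma\le1/2$, that is, whether $\alpha\beta\le d/2$. For $d\ge2$ this region contains the whole classical range $\alpha\beta\le1$.
\begin{itemize}
\item \textbf{Two extra batches remove the barrier.} If $\beta$ is known and $\gamma\le1/2$, one policy with $M+2$ batches matches the $M$-batch oracle for all $\alpha$ at once. The number two cannot be improved in general.
\item \textbf{Data-dependent grids are essential, and help only below the threshold.} A fixed grid needs $\Theta(M)$ extra batches, and we compute the exact number. Margins with $\gamma\ge1/2$ are exactly as hard for data-dependent grids as for fixed ones.
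\item \textbf{Unknown smoothness also costs only $O(1)$ batches.} If neither parameter is known and $\gamma\le\bar\gamma<1/2$, then $M+c$ batches match the oracle, with $c$ independent of $M$ and $T$.
\end{itemize}

One idea underlies these results. Suppose the gap between the arms consists of small bumps whose signs take $T^v$ observations to learn, and suppose they are as numerous as the margin condition allows. A quadratic statistic detects their presence after only $T^{(\gamma+1/2)v}$ observations. When $\gamma<1/2$, the learner can therefore look ahead at scales that it cannot yet resolve, and size the next batch accordingly. Higher moments allow it to measure the bias of its own estimates in the same way, which replaces knowledge of $\beta$.

\subsection{Related work}

\paragraph{Batch learning.}
\citet{perchet2016} and \citet{gao2019} studied batched multi-armed bandits. Data-dependent grids do not improve the minimax exponent there, nor in nonparametric contextual bandits with known parameters \citep{jiang2024}, nor in kernelized bandits \citep{ma2026}. For Lipschitz bandits with unknown zooming dimension, \citet{feng2026} sizes each batch from the number of surviving cells and reaches the online rate in $O(\log\log T)$ batches. We compare with the oracle at each fixed $M$. Counting surviving cells is not enough for this purpose, because the arms may be exactly tied on most of them.

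\paragraph{Unknown margin.}
The closest work is \citet{jiang2025}. Our elimination scheme follows \citet{perchet2013} and \citet{jiang2024}. Our lower bound adapts the multiscale mixtures of \citet{jiang2025} and the grid events of \citet{gao2019}. The quantity $\gamma+1/2$ appears in \citet{jiang2025} as the limit of their lower-bound argument. We show that an algorithm can exploit it.

\paragraph{Unknown smoothness.}
Adapting to smoothness is impossible in general, in continuum-armed bandits \citep{locatelli2018,hadiji2019} and in contextual bandits \citep{gur2022}. Positive results have been obtained under self-similarity \citep{qian2016,gur2022}. We make no such assumption, and instead restrict attention to classes whose minimax regret is polynomially larger than $\sqrt T$.

\paragraph{Testing versus estimation.}
That norms can be estimated and tested faster than functions is classical \citep{bickel1988,lepski1999,ingster2003}, and it underlies adaptive confidence sets \citep{robins2006}. \citet{foster2019} and \citet{kong2020} use this phenomenon in linear contextual bandits. Our bandwidth rules are in the spirit of \citet{lepski1997}. As in the confidence bands of \citet{cai2014}, our error bounds may fail on a small set of covariates.

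\subsection{Notation and paper organization}

We write $x\lesssim y$ if $x\le C(\log T)^Cy$, and $x\asymp y$ if $x/y$ lies between two positive constants. Constants may depend on $M$, on $d$, on the constants in our assumptions and on the parameter ranges. They never depend on $T$ or on the instance, and $T$ is taken larger than any such constant.

The volume of a set $S$ is $|S|$. A \emph{$w$-cell} is a dyadic subcube of $[0,1]^d$ of volume $w$. Cell volumes are integer powers of $2^d$, and $\dn{x}$ and $\up{x}$ round $x$ down and up to such a power. The operator $\Pi_w$ is conditional expectation under the covariate law given the $w$-cell. Pointwise statements hold almost surely under that law.

Section~\ref{sec:setup} describes the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:margin} and~\ref{sec:joint} give the policies for unknown margin and for unknown smoothness. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:discussion} discusses what remains open.

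\section{Problem setup and the batch cost of adaptation}\label{sec:setup}

\subsection{Model and assumptions}

The triples $(X_t,Y_t^{(1)},Y_t^{(-1)})$, $t\le T$, are i.i.d. The covariate $X_t\in\mathcal X=[0,1]^d$ has law $P_X$. The rewards lie in $[0,1]$ and have conditional means $f^{(1)}(X_t)$ and $f^{(-1)}(X_t)$. Put $\Delta=f^{(1)}-f^{(-1)}$.

\paragraph{Batch policies.}
An $N$-batch policy divides the horizon at times $0=t_0\le t_1\le\dots\le t_N=T$. It sees each covariate before choosing an arm $A_t$, and it may randomize. It sees the rewards of the chosen arms only when their batch ends. The grid is \emph{static} if it is chosen before the first round. It is \emph{adaptive} if $t_{i+1}$ may depend on everything seen by time $t_i$. The regret is
\[
R_T=\mathbb E\sum_{t\le T}\Big(\max_a f^{(a)}(X_t)-f^{(A_t)}(X_t)\Big).
\]

\paragraph{Distributional assumptions.}
Fix $L>0$, $D\ge1$, $0<\underline c\le1$ and $\bar c\ge4^d$.

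\begin{assumption}[Covariates]\label{as:cov}
Every dyadic cube $C$ has $P_X(C)=0$ or $\underline c|C|\le P_X(C)\le\bar c|C|$.
\end{assumption}
\begin{assumption}[Smoothness]
For some $\beta\in(0,1]$, both arms satisfy $|f^{(a)}(x)-f^{(a)}(x')|\le L\|x-x'\|_2^\beta$.
\end{assumption}
\begin{assumption}[Margin]
For some $\alpha\in[0,d/\beta]$ and all $\delta>0$, $P_X(0<|\Delta|\le\delta)\le D\delta^\alpha$.
\end{assumption}

Assumption~\ref{as:cov} holds when the density is bounded above and below on $\mathcal X$, as in \citet{perchet2013}. It also allows an unknown support with holes. It is a dyadic, and somewhat stronger, form of the ball condition in \citet{jiang2025}.

Let $\mathcal P_{\alpha,\beta}$ be the class of instances satisfying the three assumptions, and set
\[
b=\frac{\beta}{2\beta+d}\le\frac13,\qquad \gamma=b(1+\alpha)\in[b,1-b].
\]
When $\beta$ is fixed we index the classes by $\gamma$. The \emph{cost} of a set is $\cost(S)=\int_S|\Delta|\,dP_X$. With $C_0=\max\{1,2L\sqrt d\}$, the assumptions give
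\begin{align}
&\text{the oscillation of $\Delta$ on a $w$-cell is at most } C_0w^{b/(1-2b)},\label{eq:osc}\\
&\cost(\{|\Delta|\le\delta\})\le D\delta^{\gamma/b}.\label{eq:margin}
\end{align}
In particular, the oscillation is at most $C_0T^{-bv}$ when $w\le T^{-(1-2b)v}$.

\subsection{Oracle regret with known parameters}

Let $G_l(\gamma)=1+\gamma+\dots+\gamma^{l-1}$, and define
\[
h_M(\gamma)=\frac1{G_M(\gamma)}=1-\gamma+r_M(\gamma),\qquad r_M(\gamma)=\frac{\gamma^M}{G_M(\gamma)}.
\]
The function $h_M$ is decreasing, $r_M$ is increasing, and $(1-\gamma)\gamma^M\le r_M(\gamma)\le\gamma^M$. With known parameters, the $M$-batch minimax regret is $T^{h_M(\gamma)}$ up to logarithmic factors \citep{jiang2024,jiang2025}. We use this rate as our benchmark. No proof below relies on the cited result.

\subsection{The batch cost of adaptation}

\begin{definition}
Let $\K$ be a set of parameter pairs. A policy, given for each $T$, \emph{matches the $M$-batch oracle on $\K$} if
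\[
\sup_{\mathcal P_{\alpha,\beta}}R_T\le T^{h_M(\gamma)+o(1)}\qquad\text{for every }(\alpha,\beta)\in\K.
\]
We write $\Nad_M$ and $\Nst_M$ for the least number of batches with which an adaptive grid and a static grid, respectively, can do so.
\end{definition}

\section{Sharp characterization of the batch cost}\label{sec:main}

\subsection{Key recursion}

After $T^u$ rounds, successive elimination has regret about $T^{-\gamma u}$ per round. A learner who knows only that $\gamma\in[\gamma_-,\gamma_+]$ can therefore end its batches at the times $T^{u_i}$ given by
\begin{equation}\label{eq:rec}
u_0=0,\qquad u_{i+1}=\min_{g\in[\gamma_-,\gamma_+]}\{h_M(g)+gu_i\}.
\end{equation}
Let $n_M(\gamma_-,\gamma_+)$ be the first $i$ with $u_i\ge1$. It equals $M$ when $\gamma_-=\gamma_+$.

\begin{proposition}\label{prop:rec}
For fixed $0<\gamma_-<\gamma_+<1$,
\[
n_M(\gamma_-,\gamma_+)=\Big(1+\log\frac{\log\gamma_-}{\log\gamma_+}\Big)M+O(\log M).
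\]
\end{proposition}
\noindent The proof is in Appendix~\ref{app:rec}.

\subsection{Unknown margin}

\begin{theorem}\label{thm:margin}
Let $\beta$ be known, let $\gamma$ range over $\K=[\gamma_-,\gamma_+]$ with $b\le\gamma_-<\gamma_+\le1-b$, and let $M\ge3$.
\begin{enumerate}
\item $\Nst_M=n_M(\gamma_-,\gamma_+)$.
\item If $\gamma_+\le1/2$, then $M+1\le\Nad_M\le M+2$. If moreover $\gamma_-\le1/5$, $\gamma_+=1/2$ and $M\ge4$, then $\Nad_M=M+2$.
\item If $\gamma_+>1/2$, then $n^\circ\le\Nad_M\le n^\circ+7$, where $n^\circ=n_M(\max\{\gamma_-,1/2\},\gamma_+)$.
\end{enumerate}
The upper bounds hold with regret $\lesssim T^{h_M(\gamma)}$ uniformly over $\K$. If $\alpha\beta\le1$ throughout $\K$, the lower bounds hold even for uniform covariates.
\end{theorem}

For instance, if $d\ge3\beta$, $M\ge4$ and $\alpha$ ranges over $[0,d/(2\beta)]$, the price of not knowing $\alpha$ is exactly two batches.

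The same analysis bears on the criterion of \citet{jiang2025}, in which no extra batch is granted. Let $\psi_M^{\rm st}$ and $\psi_M^{\rm ad}$ be the infima of those $\psi$ for which an $M$-batch policy, with a static or an adaptive grid, has regret at most $T^{h_M(\gamma)+\psi+o(1)}$ for all $\gamma\in\K$. In their Section~6.2, they express $\psi_M^{\rm st}$ by a variational formula, and state that the formula also gives $\psi_M^{\rm ad}$ when $\gamma_-\ge1/2$. Below the threshold it does not.

\begin{corollary}\label{cor:inflation}
If $b\le\gamma_-<\gamma_+\le1/2$, there are $c,C>0$ independent of $M$ such that, for all large $M$,
\[
\psi_M^{\rm st}\ge c\,\gamma_+^M\qquad\text{and}\qquad 0<\psi_M^{\rm ad}\le C\,\frac{\log M}{M}\,\gamma_+^M .
\]
\end{corollary}
\noindent The proof is in Appendix~\ref{app:rec}.

\subsection{Unknown margin and unknown smoothness}

\begin{theorem}\label{thm:joint}
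Fix $\underline\beta\in(0,1]$ and $\bar\gamma<1/2$. There is a constant $c=c(d,\underline\beta,\bar\gamma)$ with the following property. For every $M\ge1$ and all sufficiently large $T$, a single policy with $M+c$ batches satisfies
\[
\sup_{\mathcal P_{\alpha,\beta}}R_T\le T^{h_M(\gamma)}
\]
simultaneously for all $(\alpha,\beta)$ with $\beta\in[\underline\beta,1]$ and $\gamma\le\bar\gamma$. The policy uses only $T,M,d,\underline\beta$ and $\bar\gamma$.
\end{theorem}

For $d\ge3$, the choice $\bar\gamma=2/5$ covers every pair with $\beta\in[\underline\beta,1]$ and $\alpha\beta\le1$. By Theorem~\ref{thm:margin} and Proposition~\ref{prop:rec}, no such constant $c$ exists for static grids, or when $\bar\gamma>1/2$.

\subsection{Numerical illustrations}

For Lipschitz rewards and unknown $\alpha\in[0,1]$, Theorem~\ref{thm:margin} gives the following numbers of batches. The linear entries are leading terms as $M\to\infty$.
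\begin{center}
\begin{tabular}{cccc}
\hline
$d$ & range of $\gamma$ & static grid & adaptive grid\\
\hline
1 & $[1/3,\,2/3]$ & $2.00\,M$ & $1.54\,M$\\
2 & $[1/4,\,1/2]$ & $1.69\,M$ & at most $M+2$\\
3 & $[1/5,\,2/5]$ & $1.56\,M$ & at most $M+2$\\
\hline
\end{tabular}
\end{center}

\section{The \alg{} algorithm: adaptation to unknown margin}\label{sec:margin}

We first describe two estimation routines. We then present \alg{} (Look-Ahead Successive Elimination) and prove the upper bounds of Theorem~\ref{thm:margin}.

\subsection{Two estimation routines}

To \emph{probe on $S$} is to draw $A_t$ uniformly whenever $X_t\in S$, and to record $\xi_t=2A_tY_t^{(A_t)}$. Then $|\xi_t|\le2$ and $\mathbb E[\xi_t\mid X_t]=\Delta(X_t)$. Probing on $S$ contributes at most $\cost(S)$ to the regret of a round.

In both lemmas, $S$ is a union of $w$-cells with $w\ge T^{-2}$, the stated rounds probe on a set containing $S$, and the conclusion fails with probability at most $T^{-3}$. The proofs are in Appendix~\ref{app:routines}.

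\begin{lemma}[Survey]\label{lem:survey}
For $\sigma>0$, from $\lceil\sigma^{-2}w^{-1}\log^3T\rceil$ rounds one can compute a function $F$ with $|F-\Pi_w\Delta|\le\sigma$ on $S$. It is constant on $w$-cells, bounded by $1$ in absolute value, and zero on cells of mass zero.
\end{lemma}
We call this a \emph{survey of $S$ at volume $w$ with accuracy $\sigma$}.

\begin{lemma}[Moments]\label{lem:moment}
Let $k$ be a fixed even integer, let $n\ge1$, and let $F$ be constant on $w$-cells with $|F|\le1$. Put
\[
\mu=\sum_{w\text{-cells }C\subset S}w\Big(\frac1w\int_C(\Delta-F)\,dP_X\Big)^k\asymp\int_S(\Pi_w\Delta-F)^k\,dP_X,
\qquad \nu=\sqrt{w|S|}\,(nw)^{-k/2}.
\]
From a prescribed number $\lesssim n$ of rounds one can compute $\hat\mu=\mathrm{Mom}_k(S,w,F,n)$ with $|\hat\mu-\mu|\le(\mu+\nu)/2$.
\end{lemma}

The noise level within one cell is $(nw)^{-1/2}$. The extra factor $\sqrt{w|S|}$ in $\nu$ is what makes looking ahead possible.

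Different calls use disjoint rounds, and one batch may contain many calls. Estimates are computed after the batch ends. Thus $S$ and $F$ may depend on other calls in the same batch, provided the probed set does not.

Our policies make at most a polylogarithmic number of calls. The event that one of them fails, or that one of the Chernoff-type bounds below fails, contributes $O(1)$ to the regret. We bound the regret of each batch given that all earlier calls succeeded, and do not mention this again.

\subsection{Description of the policy}

The policy keeps an undecided region $U_i$, outside which it has committed to an arm. It also keeps an upper bound $\hg_i$ on $\gamma$. Its inputs include the number of batches $N$ and an offset $\psi\ge0$, which is zero except in the proof of Corollary~\ref{cor:inflation}.

Put $w(v)=\dn{T^{-(1-2b)v}}$ and $\gamma_\circ=\max\{\gamma_-,1/2\}$. Start from $U_0=\mathcal X$, $u_0=0$ and $\hg_0=\gamma_+$. Batch $i=1,\dots,N$ is as follows.

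\begin{enumerate}
\item \textbf{Schedule.} With $I_{i-1}=[\min\{\hg_{i-1},\gamma_\circ\},\hg_{i-1}]$, set
\[
u_i=\min\Big\{1,\ \min_{g\in I_{i-1}}\big(h_M(g)+\psi+gu_{i-1}\big)\Big\}.
\]
Throughout the batch, probe on $U_{i-1}$ and play the committed arm elsewhere. If $u_i=1$ or $i=N$, the batch runs to the horizon. Otherwise it consists of the $\lesssim T^{u_i}$ rounds needed for Steps 2 and 3, and the policy stops if the horizon is reached.
\item \textbf{Eliminate.} Survey $U_{i-1}$ at volume $w(u_i)$ with accuracy $T^{-bu_i}$, obtaining $F$. Commit to $\operatorname{sign}F$ where $|F|>T^{-bu_i}\log T$. The rest of $U_{i-1}$ is $U_i$.
\item \textbf{Look ahead.} Over all cell volumes $w\in[w(1),w(u_i)]$, compute
\[
H_i=\max_w\big(\mathrm{Mom}_2(U_i,w,0,T^{u_i})-T^{-u_i}w^{-1/2}\big)_+ .
\]
Let $\hg_i$ be the largest $g\le\hg_{i-1}$ with $H_i\le(\log T)^{3+d/\beta}\,T^{-(g+b)u_i}$, raised to $\gamma_-$ if necessary.
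\end{enumerate}
Since $h_M(g)\ge1-g$, the $u_i$ are nondecreasing and the partitions are nested. We write $\eps_i=1-u_i$.

\subsection{Proof of the upper bounds in Theorem~\ref{thm:margin}}\label{sec:upper}

\paragraph{Step 1: the cost of the undecided region.}

\begin{lemma}\label{lem:cost}
After batch $i\ge1$, all commitments are correct, $\hg_i\ge\gamma$, and $\cost(U_i)\lesssim T^{-\gamma u_i}$. Moreover, put $g=\min\{\hg_i,1/2\}$ and $v=\min\{1,u_i/(\gamma+1/2)\}$. If $\gamma\le g$, then
\[
\cost(U_i)\lesssim T^{-\gamma v}+T^{-(g+\gamma)u_i/2}.
\]
\end{lemma}

\begin{proof}
Write $u=u_i$. By \eqref{eq:osc}, $|F-\Delta|\le(1+C_0)T^{-bu}$. So the commitments are correct and $|\Delta|\le2T^{-bu}\log T$ on $U_i$. The first cost bound follows from \eqref{eq:margin}. By Lemma~\ref{lem:moment} and Jensen's inequality,
\[
H_i\le C\int_{U_i}\Delta^2\,dP_X\le CD\,(2T^{-bu}\log T)^{2+\alpha}.
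\]
Since $(2+\alpha)b=\gamma+b$, induction gives $\hg_i\ge\gamma$. In particular no raising takes place, and $H_i\lesssim T^{-(\hg_i+b)u}$.

Now let $\gamma\le g$, so that $v\ge u$. Put $A=\{x\in U_i:|\Delta(x)|>2C_0T^{-bv}\}$. Then $\cost(U_i\setminus A)\lesssim T^{-\gamma v}$ by \eqref{eq:margin}. On $A$ we have $|\Delta|\le2|\Pi_{w(v)}\Delta|$, so Lemma~\ref{lem:moment} gives
\[
\int_A\Delta^2\,dP_X\lesssim H_i+T^{-u}w(v)^{-1/2}\lesssim T^{-(g+b)u}+T^{-u+(1/2-b)v}.
\]
If the second term is the larger, then $\cost(A)\lesssim T^{bv}\int_A\Delta^2\,dP_X\lesssim T^{-u+v/2}\le T^{-\gamma v}$. If the first is the larger, use $P_X(A)\lesssim T^{-(\gamma-b)u}$ and Cauchy--Schwarz to get $\cost(A)\lesssim T^{-(g+\gamma)u/2}$.
\end{proof}

\paragraph{Step 2: every scheduled batch is affordable.}
We claim that
\begin{equation}\label{eq:safe}
T^{u_{i+1}}\cost(U_i)\lesssim T^{h_M(\gamma)+\psi}.
\end{equation}
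For $i=0$ this holds because $u_1\le h_M(\gamma_+)+\psi$. For $\gamma\in I_i$ it follows from the first cost bound of Lemma~\ref{lem:cost}.

In the remaining case $\gamma<\min I_i$. This forces $\gamma_\circ=1/2$, so $g=\min\{\hg_i,1/2\}$ belongs to $I_i$ and $u_{i+1}\le h_M(g)+\psi+gu_i$. For $M\ge3$ and $x\in[0,1/2]$,
\[
-h_M'(x)=\frac{G_M'(x)}{G_M(x)^2}\ge(1+2x)(1-x)^2\ge\frac12 .
\]
Hence $h_M(g)+(g-\gamma)/2\le h_M(\gamma)$. We check the two terms of Lemma~\ref{lem:cost} in turn. For the second, $gu_i-(g+\gamma)u_i/2\le(g-\gamma)/2$. For the first, if $v=1$ then $u_{i+1}-\gamma v\le1-\gamma\le h_M(\gamma)$. If $v<1$, then
\[
gu_i-\gamma v=v\,(g\gamma+g/2-\gamma)\le(g-\gamma)/2,
\]
because $g\le1/2$. This proves \eqref{eq:safe}.

The regret is thus $\lesssim T^{h_M(\gamma)+\psi}$ unless batch $N$ is reached with $u_N<1$. For Part 1 of the theorem, omit the look-ahead step and use $I_i=\K$. The grid is then static and follows \eqref{eq:rec}, so $n_M(\gamma_-,\gamma_+)$ batches suffice.

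\paragraph{Step 3: either $\hg_i$ is accurate or the problem is solved.}
Call batch $i\ge1$ \emph{decisive} if
\[
\gamma<\min\{\hg_i,1/2\}\,(1-2\eps_i).
\]
In that case $u_i\ge\gamma+1/2$ and $(g+\gamma)u_i\ge2\gamma$, so Lemma~\ref{lem:cost} gives $\cost(U_i)\lesssim T^{-\gamma}$. All later rounds together then have regret $\lesssim T^{1-\gamma}$, whatever the schedule.

It remains to rule out that $u_N<1$ while none of the batches $1,\dots,N-1$ is decisive. Assume this, so that $\eps_i>0$ for all $i\le N$. If $\hg_j\le1/2$, then for $i\ge j$ we have $I_i=\{\hg_i\}$ and $\eps_{i+1}=\hg_i\eps_i-r_M(\hg_i)-\psi$. Since $\hg_i\ge\gamma$, for $1\le l\le N-j$,
\begin{equation}\label{eq:unroll}
\eps_{j+l}\le\eps_j\prod_{i=j}^{j+l-1}\hg_i-r_M(\gamma)G_l(\gamma)-\psi .
\end{equation}
If also $\eps_j\le1/4$, then $\eps_{j+s}\le2^{-2-s}$ and hence $\hg_{j+s}\le\gamma/(1-2^{-1-s})$. We have $\prod_{s\ge1}(1-2^{-s})\ge\frac12(1-\sum_{s\ge2}2^{-s})=\frac14$. Therefore
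\begin{equation}\label{eq:finish}
\eps_{j+l}\le4\eps_j\gamma^l-r_M(\gamma)G_l(\gamma).
\end{equation}

\paragraph{Step 4: counting batches.}
For Part 2, let $N=M+2$. Here $\eps_2\le1/4$, and \eqref{eq:finish} with $j=2$ and $l=M$ gives $\eps_{M+2}\le\gamma^M-\gamma^M=0$. This is a contradiction.

For Part 3, let $N=n^\circ+7$. Let $\eps_i^\circ=1-u_i^\circ$, where $u_i^\circ$ follows \eqref{eq:rec} on $[\gamma_\circ,\gamma_+]$. Let $j\ge1$ be the first index with $\hg_j<1/2$, or $\infty$ if there is none. For $i<j$ we have $I_i\subset[\gamma_\circ,\gamma_+]$, so $\eps_i\le\eps_i^\circ$ for $i\le\min\{j,n^\circ\}$. Hence $j<n^\circ$ and $\gamma_\circ=1/2$.

Choosing $g=1/2$ in \eqref{eq:rec} gives $\eps^\circ_{i+1}\ge\eps^\circ_i/2-r_M(1/2)$. Together with $\eps^\circ_{n^\circ}\le0$ and $2r_M(1/2)\le2^{1-M}$, this yields $\eps_i^\circ\le2^{n^\circ-i+1-M}$. With $p=M-1-n^\circ+j$, we obtain $\eps_j\le2^{-p}$ and $\eps_{j-1}\le2^{1-p}$.
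\begin{itemize}
\item If $p\le2$, apply \eqref{eq:finish} from index $j+2$ with $l=M$. It gives $\eps_{j+2+M}\le0$, and $j+2+M=n^\circ+p+3\le N$.
\item If $p\ge3$, then $j\ge2$. Batch $j-1$ is not decisive, so $\gamma\ge(1-2^{2-p})/2$. As $(1-2^{2-p})^p\ge1/8$, we get $\eps_j\le8\gamma^p$. Now \eqref{eq:finish} with $l=M+6-p$ gives $\eps_N\le32\gamma^{M+6}-\gamma^M/2\le0$.
\end{itemize}
Both cases are contradictory, which completes the proof.\qed

\section{Adaptation to unknown margin and smoothness}\label{sec:joint}

Without knowledge of $\beta$, a cell with a significant average may still hide a narrow bump of the opposite sign. We therefore allow mistakes, provided their total cost is $\lesssim T^{-\gamma}$, and we certify this from the data. A \emph{coarse phase} with a constant number of batches brings the learner within a small power of $T$ of the horizon. Each later batch then shrinks the remaining exponent by a factor close to $\gamma$, as the oracle would.

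\subsection{Invariant and proof of Theorem~\ref{thm:joint}}

Put $\lb=\underline\beta/(2\underline\beta+d)$ and $\kappa=1/2-\bar\gamma$. Then $\lb\le b\le\gamma\le1/2-\kappa$ for every class under consideration. Define
\[
K=5+\frac{28}{\kappa\lb},\qquad \eps_1=\frac{\lb}{4K}.
\]
Fix $\omega\le\lb\eps_1/10$ such that $1/\omega$ is an even integer, and let $\eta=\lb\,\omega^2/2$. Note that $\eps_1\le\kappa/12$ and $\omega\le\kappa/10$.

A set is \emph{negligible} if its cost is $\lesssim T^{-\gamma}$. By \eqref{eq:margin}, any set on which $|\Delta|\lesssim T^{-b}$ is negligible. A \emph{state} is an undecided region $U$ together with a committed arm at each point outside $U$. It is \emph{$\lambda$-sound} if, off a negligible set, all commitments are correct and $|\Delta|\le\lambda$ on $U$.

\begin{definition}
A state with parameters $(\lambda,w)$ is \emph{$\eps$-ready} if it is $\lambda$-sound, $U$ is a union of $w$-cells, and
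\[
\lambda\le T^{-b+b\eps/\gamma},\qquad w\ge T^{-(1-2b)(1-\eps)}.
\]
\end{definition}
By \eqref{eq:margin}, an $\eps$-ready state has $\cost(U)\lesssim T^{-\gamma+\eps}$.

\begin{proposition}[Coarse phase]\label{prop:coarse}
There is a procedure with $O(\eta^{-2})$ batches, $\lesssim T^{1-\omega^2}$ rounds and regret $\lesssim T^{1-\gamma}$ that outputs an $\eps_1$-ready state.
\end{proposition}

\begin{proposition}[Contraction]\label{prop:contract}
Let $\eps\in[\lb^M\eps_1,\eps_1]$. There is a one-batch procedure that probes on $U$ for $\lesssim T^{1-\eps}$ rounds, makes new commitments only inside $U$, and outputs a new state and a number $\eps'\in[\lb\eps,3\eps/4]$. If the input is $\eps$-ready, then either $U$ is negligible, or the new state is $\eps'$-ready and $\eps'\le\gamma\eps+K\eps^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Run the coarse phase. Then run $M$ contraction batches, which produce $\eps_2,\dots,\eps_{M+1}$, and a last batch that runs to the horizon. After the coarse phase, probe on the undecided region and play the committed arm elsewhere.

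If the undecided region of a ready state is negligible, the rest of the run has regret $\lesssim T^{1-\gamma}$. Otherwise every state is ready. Each contraction batch then has regret $\lesssim T^{1-\eps_i}T^{-\gamma+\eps_i}=T^{1-\gamma}$. Since $\sum_i\eps_i\le4\eps_1$,
\[
\eps_{M+1}\le\eps_1\gamma^M\prod_{i\le M}\Big(1+\frac{K\eps_i}{\lb}\Big)\le e\,\eps_1\gamma^M\le\frac{\gamma^M}4 .
\]
In all cases $R_T\lesssim T^{1-\gamma+\gamma^M/4}\le T^{h_M(\gamma)-\lb^M/4}$. This is at most $T^{h_M(\gamma)}$ for large $T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contract}}

\paragraph{The procedure.}
Put $n=T^{1-\eps}$, $\sigma(z)=(nz)^{-1/2}$ and $s=28\eps^2/\kappa$. Let $k$ be the largest even integer not exceeding $\kappa/(2\eps)$. Then $k-1\ge\kappa/(4\eps)$, so $s(k-1)\ge7\eps$. Let
\[
\lz=\dn{T^{-1}\lambda^{-2}},\qquad z^\circ=\min\{w,\dn{n^{-1}\lambda^{-2}}\}.
\]
\begin{enumerate}
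\item \textbf{Estimate $\gamma$.} Survey $U$ at volume $z^\circ$ with accuracy $\sigma(z^\circ)$. Let $V\subset U$ be the set where the estimate is at most $2\lambda+\sigma(z^\circ)$ in absolute value. Compute $\hat E=\mathrm{Mom}_2(V,\lz,0,n)$. Let $\hg$ be the point of $[\lb,\bar\gamma]$ closest to $3\eps-\log_T(\hat E/\lambda)$.
\item \textbf{Measure the bias.} For each cell volume $z\in[\lz,w]$, survey $U$ at volume $z$ with accuracy $\sigma(z)$. Replace values of magnitude at most $2\sigma(z)$ by zero, and call the result $F_z$. Put $\lambda_z=T^s\sigma(z)$. Compute $\hat\mu_z=\mathrm{Mom}_k(U,\lz,F_z,n)$, with noise level $\nu$ as in Lemma~\ref{lem:moment}. \emph{Accept} $z$ if
\[
2\hat\mu_z+\nu\le T^{-\hg}\lambda_z^{k-1}.
\]
\item \textbf{Eliminate.} Let $w'$ be the largest accepted volume and $\lambda'=\lambda_{w'}$. Commit to $\operatorname{sign}F_{w'}$ where $|F_{w'}|>\lambda'/4$. Output the new state, $(\lambda',w')$, and $\eps'=\hg\eps+s/\lb$.
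\end{enumerate}
If some step is undefined, keep the old state and output $\eps'=\eps/2$. In every case $\eps'\in[\lb\eps,3\eps/4]$, since $s/\lb\le K\eps^2\le\eps/4$.

\paragraph{Step 1: $\hg$ is accurate unless $U$ is negligible.}
If $\lambda<T^{-b}$, then $U$ is negligible. So assume $T^{-b}\le\lambda\le T^{-b+\eps}$. Then $\lz\le T^{-(1-2b)}$, $\lz\le z^\circ\le w$ and $z^\circ\le T^{-(1-2b)+\eps}$. By \eqref{eq:osc}, off the negligible set $\{|\Delta|\le2C_0T^{-b}\}$,
\begin{equation}\label{eq:fine}
\Pi_{\lz}\Delta\text{ has the sign of }\Delta,\qquad\text{and}\qquad|\Delta|\le2|\Pi_{\lz}\Delta|.
\end{equation}

On a $z^\circ$-cell of $U\setminus V$ we have $|\Pi_{z^\circ}\Delta|>2\lambda$. At least half of the cost of such a cell comes from points with $|\Delta|>\lambda$. By soundness, $U\setminus V$ is negligible.

Let $E$ be the quantity estimated by $\hat E$. By \eqref{eq:fine}, $\cost(V)\lesssim T^{-\gamma}+T^bE$. Thus $U$ is negligible if $E<T^{-b-\gamma}$, and we assume the opposite.

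Both $\sigma(z^\circ)$ and the oscillation of $\Delta$ on $z^\circ$-cells are $\lesssim T^{-b+\eps}$. So $|\Delta|\lesssim T^{-b+\eps}$ on $V$, and
\[
T^{-b-\gamma}\le E\lesssim T^{-b+\eps}\cost(U)\lesssim T^{-b-\gamma+2\eps}.
\]
The noise level of $\hat E$ is at most $n^{-1}\lz^{-1/2}\lesssim T^{-1/2-b+2\eps}$. This is polynomially smaller than $E$, because $2\eps<\kappa$. Hence $\hat E\asymp E$, and $-\log_T(\hat E/\lambda)$ lies in $[\gamma-2\eps-o(1),\gamma+\eps+o(1)]$. It follows that
\begin{equation}\label{eq:hatgamma}
\gamma\le\hg\le\gamma+5\eps .
\end{equation}

\paragraph{Step 2: the oracle volume is accepted.}
Let $z^\star=\dn{T^{-(1-2b)(1-\eps)}}\in[\lz,w]$, and write $\sigma=\sigma(z^\star)\asymp T^{-b(1-\eps)}$. The thresholding ensures that $|F_{z^\star}-\Pi_{z^\star}\Delta|\le3\sigma$ and $|F_{z^\star}|\le2|\Pi_{z^\star}\Delta|$. So on $U$ the function $\Pi_{\lz}\Delta-F_{z^\star}$ has supremum norm $\lesssim\sigma$ and $L_1(P_X)$ norm at most $3\cost(U)$. Its $k$-th moment is therefore $\lesssim\sigma^{k-1}T^{-\gamma+\eps}$.

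Also $\sigma(\lz)\asymp T^{\eps/2}\lambda\lesssim T^{3\eps/2}\sigma$. Since $2k\eps\le\kappa$,
\[
\nu\le n^{-1/2}\sigma(\lz)^{k-1}\lesssim\sigma^{k-1}T^{-1/2+2k\eps}\le\sigma^{k-1}T^{-\gamma}.
\]
Hence $2\hat\mu_{z^\star}+\nu\lesssim\sigma^{k-1}T^{-\gamma+\eps}$. By \eqref{eq:hatgamma} and $s(k-1)\ge7\eps$, the acceptance threshold is at least $\sigma^{k-1}T^{-\gamma+2\eps}$. So $z^\star$ is accepted, and $w'\ge z^\star$.

\paragraph{Step 3: the new state is ready.}
Put $W=|\Pi_{\lz}\Delta-F_{w'}|$. Acceptance and $\hg\ge\gamma$ give $\int_UW^k\,dP_X\lesssim T^{-\gamma}(\lambda')^{k-1}$.

Consider a point of $U$ where \eqref{eq:fine} holds. If it receives a wrong commitment, or stays undecided although $|\Delta|>\lambda'$, then $W\ge\lambda'/4$ and $|\Delta|\le4W$ there. The cost of all such points is at most
\[
4\,(4/\lambda')^{k-1}\int_UW^k\,dP_X\lesssim T^{-\gamma}.
\]
So the new state is $\lambda'$-sound.

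Next, $w'\ge z^\star\ge T^{-(1-2b)(1-\eps')}$, because $\eps'\le3\eps/4$. Also $\lambda'\lesssim T^{-b+b\eps+s}$, while \eqref{eq:hatgamma} and $\gamma\le1/2$ give $b\eps'/\gamma\ge b\eps+2s$. Thus the new state is $\eps'$-ready. Finally, $\eps'\le(\gamma+5\eps)\eps+s/\lb=\gamma\eps+K\eps^2$.\qed

\subsection{Proof of Proposition~\ref{prop:coarse}}

The coarse phase consists of a chain of pilot runs and one certification batch. A pilot run with sample size $n$ is reliable for gaps down to about $n^{-b}$. The certification batch looks ahead from there to $T^{-b}$.

\paragraph{A pilot run.}
The inputs are a number $n\le T^{1-\omega^2}$ and a default rule, which is played whenever the run does not probe. Let $\delta_j=T^{-j\eta}$. Start from $U_0=\mathcal X$ and $w_0=1$. Level $j=1,\dots,\lceil1/(3\eta)\rceil$ is as follows.
\begin{enumerate}
\item Put $z_j=\up{n^{-1}\delta_j^{-2}}$. If $z_j>w_{j-1}$, end the run.
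\item (One batch.) Observe $m_j=\lceil T^{1/2}\delta_j\rceil$ covariates, and call those in $U_{j-1}$ \emph{test points}. For each cell volume $w\in[z_j,w_{j-1}]$, survey the $w$-cells that contain test points, with accuracy $\delta_j/100$. Let $w_j$ be the largest $w$ whose estimate is within $\delta_j/20$ of the estimate at volume $z_j$, at every test point.
\item (One batch.) Survey $U_{j-1}$ at volume $w_j$ with accuracy $\delta_j/100$, obtaining $F_j$. Commit to $\operatorname{sign}F_j$ on $B_j=\{x\in U_{j-1}:|F_j(x)|>\delta_j/2\}$. Put $U_j=U_{j-1}\setminus B_j$.
\end{enumerate}
The output rule follows all commitments of the run and is arbitrary elsewhere. The \emph{loss} of a rule is the cost of the set on which it chooses the worse arm.

\paragraph{Step 1: accuracy of a pilot run.}
Let $w_j^\star=\dn{(\delta_j/(100C_0))^{1/b-2}}$. By \eqref{eq:osc}, the oscillation of $\Delta$ on cells of volume at most $w_j^\star$ is at most $\delta_j/100$. So $w_j^\star$ passes the comparison whenever it lies in $[z_j,w_{j-1}]$. By induction, $w_j\ge w_j^\star$ at every executed level.

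Call level $j$ \emph{resolved} if $z_j\le w_j^\star$. The resolved levels form an initial segment $1,\dots,j^\star$, possibly with $j^\star=0$, and they are all executed. They satisfy $\delta_j\gtrsim n^{-b}$, and $\delta_{j^\star}\lesssim T^\eta n^{-b}$.

A test point with $|\Pi_w\Delta-\Pi_{z_j}\Delta|>0.07\,\delta_j$ disqualifies $w$. Any fixed subset of $U_{j-1}$ of mass above $(\log^2T)/m_j$ contains a test point, except with probability $e^{-\log^2T}$. So at every executed level,
\[
|F_j-\Pi_{z_j}\Delta|\le\delta_j/10\quad\text{on $U_{j-1}$, outside a set of mass at most }(\log^2T)/m_j.
\]
Since $\delta_{j-1}/m_j\le T^{-1/2+\eta}\le T^{-\gamma}$, we obtain the following implication.
\begin{quote}
$(\ast)$ Suppose the state after level $j-1$ is $\delta_{j-1}$-sound. Suppose also that $|\Delta-\Pi_{z_j}\Delta|\le\delta_j/10$ on $U_{j-1}$, outside a set of mass $\lesssim T^{-\gamma}/\delta_{j-1}$. Then the state after level $j$ is $\delta_j$-sound.
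\end{quote}
The initial state is $1$-sound, and the second hypothesis holds at every resolved level. So the states up to level $j^\star$ are sound. By \eqref{eq:margin} and $\eta\gamma/b\le\omega^2/4$,
\begin{equation}\label{eq:pilot}
\cost(U_{j^\star})\lesssim T^{\omega^2/4}n^{-\gamma}.
\end{equation}
The same bound holds for the loss of the output rule.

\paragraph{Step 2: regret of the pilot runs.}
Observing the $m_j$ covariates has regret at most $2\sqrt T$. Every survey takes $\lesssim n$ rounds. At an unresolved level the probes lie in $U_{j^\star}$, so their regret is $\lesssim T^{\omega^2/4}n^{1-\gamma}$.

At a resolved level, $\cost(U_{j-1})\lesssim\delta_{j-1}^{\gamma/b}\le\delta_{j-1}$. The $w$-cells containing test points have expected cost at most $\bar c\,m_jw\,\cost(U_{j-1})$, and they are probed for $\lesssim\delta_j^{-2}/w$ rounds. The probes of the first batch thus have regret
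\[
\lesssim m_j\delta_j^{-2}\delta_{j-1}\lesssim T^{1/2+\eta}.
\]
The second batch has $\lesssim\delta_j^{-2}/w_j^\star\asymp\delta_j^{-1/b}$ rounds, so its probes have regret $\lesssim\delta_j^{-1/b}\delta_{j-1}^{\gamma/b}\lesssim T^{\omega^2/4}n^{1-\gamma}$. All these bounds are $\lesssim T^{1-\gamma}$, because $n^{1-\gamma}\le T^{1-\gamma-\omega^2/2}$.

Now perform pilot runs with $n_l=T^{\min\{l\eta,\,1-\omega^2\}}$ for $l=1,\dots,\lceil1/\eta\rceil$. Each run takes the output of the previous one as its default rule, and the first default is arbitrary. By \eqref{eq:pilot}, with $n_0=1$, the default rule in run $l$ has regret
\[
\lesssim n_lT^{\omega^2/4}n_{l-1}^{-\gamma}\le T^{\omega^2/4+\eta}n_l^{1-\gamma}\le T^{1-\gamma}.
\]
From now on all notation refers to the last run, for which $n=T^{1-\omega^2}$.

\paragraph{The certification batch.}
Let $k=1/\omega$. Call an executed level \emph{eligible} if $\delta_j^2w_j\ge T^{-1+1.8\eps_1}$. For each eligible level put
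\[
\bar z_j=\up{T^{2\omega}n^{-1}\delta_j^{-2}},\quad
\lz_j=\dn{T^{-1-\omega^2}\delta_j^{-2}},\quad
\hat c_j=\sum_{l\ge j}\delta_l|B_l|,\quad
q_j=\min\Big\{1,\frac{T^{-1/2}}{\hat c_j}\Big\}.
\]
Then $\lz_j\le z_j\le\bar z_j\le w_j$ and $\bar z_j/\lz_j\lesssim T^{3\omega}$.

Form $S_j$ by keeping each $\bar z_j$-cell of $U_{j-1}$ independently with probability $q_j$. Survey $S_j$ at volume $\bar z_j$ with accuracy $\delta_jT^{-\omega}$, obtaining $\bar F_j$. Compute $\hat\mu_j=\mathrm{Mom}_k(S_j,\lz_j,\bar F_j,n)$. Its target $\mu_j$ is as in Lemma~\ref{lem:moment}, and its noise level is
\begin{equation}\label{eq:nu}
\nu_j\asymp\sqrt{\lz_j|S_j|}\;\delta_j^k\,T^{\omega}.
\end{equation}
Level $j$ \emph{passes} if $\hat\mu_j\le2\nu_j$. These calls take $\lesssim n$ rounds. Outside the probed set, play the output rule of the last run.

Let $j_0$ be the largest index such that levels $1,\dots,j_0$ are all eligible and pass. The coarse phase outputs the state after level $j_0$, with $(\lambda,w)=(\delta_{j_0},w_{j_0})$.

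\paragraph{Step 3: regret of certification.}
Every $w_l$-cell of $B_l$ has positive mass and $|\Pi_{w_l}\Delta|\ge\delta_l/3$. For $l\le j^\star$, soundness gives $\cost(B_l)\lesssim\delta_{l-1}|B_l|+T^{-\gamma}$. With \eqref{eq:pilot}, these two facts yield
\begin{equation}\label{eq:chat}
\hat c_j\lesssim\cost(U_{j-1})\lesssim T^\eta\hat c_j+T^{\omega^2/4}n^{-\gamma}.
\end{equation}
The probes for level $j$ have expected regret $\lesssim nq_j\cost(U_{j-1})\lesssim T^{1/2+\eta}+T^{\omega^2/4}n^{1-\gamma}\lesssim T^{1-\gamma}$. By \eqref{eq:pilot}, the output rule also has regret $\lesssim T^{1-\gamma}$ in this batch.

\paragraph{Step 4: enough levels pass.}
Let $\delta_j\ge T^{-b(1-1.9\eps_1)}$. Then level $j$ is resolved. It is eligible, because $\delta_j^2w_j\gtrsim\delta_j^{1/b}\ge T^{-1+1.9\eps_1}$. Since $\omega\le b\eps_1/10$, we have $\bar z_j\le T^{-(1-2b)}$. The oscillation of $\Delta$ on $\bar z_j$-cells is therefore at most $C_0T^{-b}\le\delta_jT^{-\omega}$.

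It follows that $\mu_j\lesssim|S_j|\delta_j^kT^{-1}$, whereas \eqref{eq:nu} gives $\nu_j\gtrsim|S_j|\delta_j^kT^{-1/2}$. So $\mu_j\le\nu_j$, and level $j$ passes. Consequently $j_0\ge1$, and
\[
\lambda\le T^{-b(1-1.9\eps_1)+\eta}\le T^{-b+2b\eps_1}\le T^{-b+b\eps_1/\gamma}.
\]
Eligibility of level $j_0$ and $b\le1/3$ give
\[
w\ge T^{-1+1.8\eps_1+2b-4b\eps_1}\ge T^{-(1-2b)(1-\eps_1)}.
\]

\paragraph{Step 5: the levels that pass are sound.}
We argue by induction on $j\le j_0$. Resolved levels were treated in Step 1, so let $j>j^\star$. If $\delta_{j-1}\le T^{-b}$, then $U_{j-1}$ is negligible and there is nothing to prove. Assume therefore that $\delta_j\ge T^{-b-\eta}$.

Then $\delta_j^{1/b}\ge T^{-1-\omega^2/2}$, which implies $\lz_j\le w_j^\star$. Also $U_{j-1}\subset U_{j^\star}$, so \eqref{eq:pilot} and \eqref{eq:chat} give
\begin{equation}\label{eq:q}
q_j\gtrsim T^{\gamma-1/2-\omega^2}.
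\end{equation}

Call a $\bar z_j$-cell of $U_{j-1}$ \emph{rough} if $|\Pi_{\lz_j}\Delta-\Pi_{\bar z_j}\Delta|>\delta_j/100$ on one of its $\lz_j$-cells of positive mass. On a cell that is not rough, averaging gives $|\Pi_{z_j}\Delta-\Pi_{\bar z_j}\Delta|\le\delta_j/100$. Since $\lz_j\le w_j^\star$, we get $|\Delta-\Pi_{z_j}\Delta|\le3\delta_j/100$ there. By $(\ast)$, it suffices to show that the number $R$ of rough cells satisfies $\delta_{j-1}\bar z_jR\lesssim T^{-\gamma}$.

Each rough cell in $S_j$ contributes $\gtrsim\lz_j\delta_j^k$ to $\mu_j$, and passing implies $\mu_j\le5\nu_j$. By \eqref{eq:nu}, $S_j$ contains $\lesssim T^\omega(|S_j|/\lz_j)^{1/2}$ rough cells. By Chernoff's bound, it contains at least $q_jR/2-\log^2T$ of them, and $|S_j|\lesssim q_j+\bar z_j$. Hence
\[
R\lesssim T^\omega(q_j\lz_j)^{-1/2}+T^{3\omega}/q_j .
\]
Now use $\bar z_j\lesssim T^{3\omega}\lz_j$, $\delta_j^2\lz_j\le T^{-1}$, $1/\delta_j\le T^{b+\eta}$ and \eqref{eq:q}. They give
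\[
\delta_{j-1}\bar z_jR\lesssim\frac{T^{\eta+4\omega}}{\sqrt{Tq_j}}+\frac{T^{2\eta+6\omega+b-1}}{q_j}
\lesssim T^{5\omega-1/4-\gamma/2}+T^{7\omega+b-1/2-\gamma}.
\]
Both terms are at most $T^{-\gamma}$, because $b\le\gamma\le1/2-\kappa$ and $\omega\le\kappa/10$. Together with Step 4, this shows that the output is $\eps_1$-ready.\qed

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Proof overview}

All the lower bounds follow from one statement.

\begin{proposition}\label{prop:lower}
Fix $\beta$, a real number $\psi$, and $1-b>g_0\ge\dots\ge g_{N-1}\ge b$. Let $u_0=0$ and $u_{i+1}=h_M(g_i)+\psi+g_iu_i$, and suppose that $0<u_1<\dots<u_N<1$. Then there is $\zeta>0$ such that, for large $T$, every $N$-batch policy with a static grid has regret at least $T^{h_M(g_i)+\psi+\zeta}$ on some instance of the class $\gamma=g_i$, for some $i$. The same holds for adaptive grids if
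\begin{equation}\label{eq:hidden}
u_i\le(g_j+1/2)\,u_j\qquad\text{whenever }g_j<g_i .
\end{equation}
If $g_0\le b(1+1/\beta)$, the covariates can be taken uniform.
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:margin}]
Take $\psi=0$. For Part 1, let $N=n_M(\gamma_-,\gamma_+)-1$ and let $g_i$ be minimizers in \eqref{eq:rec}. They are nonincreasing, because $u_i$ is strictly increasing. If some equal $1-b$, lower those slightly, which keeps $u_N<1$. For Part 3, do the same on $[\gamma_\circ,\gamma_+]$. Then \eqref{eq:hidden} holds because every $g_j\ge1/2$.

For $\Nad_M>M$, take $N=M$, $g_0=\gamma_+$, and $g_i=\gamma_-$ for $i\ge1$. Then $u_1<h_M(\gamma_-)$, so $u_M<h_M(\gamma_-)G_M(\gamma_-)=1$. Condition \eqref{eq:hidden} involves only $u_0=0$.

For $\Nad_M>M+1$, take $N=M+1$, $g_0=g_1=1/2$, and $g_i=1/5$ for $i\ge2$. Then $u_2=\frac32u_1$, so $u_1\le\frac7{10}u_2$ and \eqref{eq:hidden} holds. For $M\ge4$,
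\[
u_2=\frac{3}{4(1-2^{-M})}\le\frac45<h_M(1/5),
\]
which implies $u_{M+1}<1$.
\end{proof}

To prove Proposition~\ref{prop:lower}, we place one family of bumps at each scale $u_j$. Some batch must be long compared with the data available at its start, and that batch pays for the bumps it cannot resolve. Condition \eqref{eq:hidden} ensures that the learner cannot detect the harder families in time to change its grid.

\subsection{The hard instance construction}

Choose $\zeta>0$ so small that $u_N+9^N\zeta<1$, and put
\[
\tau_i=u_i+9^i\zeta,\qquad v_i=u_i+3\cdot9^i\zeta,\qquad T_i=\lfloor T^{\tau_i}\rfloor .
\]
Then $\tau_i<v_i$ and $\tau_{i+1}-g_iv_i\ge h_M(g_i)+\psi+6\zeta$. Under \eqref{eq:hidden}, also $\tau_i<(g_j+1/2)v_j$ whenever $g_j<g_i$.

\paragraph{Step 1: the covariates.}
Fix $N$ disjoint dyadic cubes, called \emph{zones}. Divide zone $j$ into cells of volume $w_j=\dn{T^{-(1-2b)v_j}}$. The \emph{core} of a cell is the subcube $[1/4,1/2)^d$ in the relative coordinates of the cell. Let $P_X$ be Lebesgue measure outside the zones, and let it spread mass $w_j$ uniformly over each core in zone $j$. Assumption~\ref{as:cov} holds. If $g_0\le b(1+1/\beta)$, take $P_X$ uniform instead.

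\paragraph{Step 2: the rewards.}
Group the cells of zone $j$ into blocks of $m_j=\up{T^{(g_j-b)v_j}\log T}$ cells. This is possible because $g_j<1-b$. To \emph{activate} zone $j$, choose independently in each block one uniformly random cell $C$ and a uniformly random sign. On $C$ set
\[
\Delta(x)=\pm c_1\min\big\{w_j^{1/d}/4,\ \operatorname{dist}_\infty(x,\partial C)\big\}^\beta,\qquad c_1=\min\{L/2,1/4\}.
\]
Set $\Delta=0$ off the chosen cells. The rewards are independent Bernoulli variables with $f^{(-1)}=1/2$ and $f^{(1)}=1/2+\Delta$. The smoothness assumption holds. On the core of a chosen cell, $|\Delta|$ equals its maximum $\delta_j\asymp T^{-bv_j}$.

\paragraph{Step 3: the mixtures.}
Let $Q_i$ activate exactly the zones $j$ with $g_j\ge g_i$, and put $\alpha_i=g_i/b-1$. In such a zone, the set $\{0<|\Delta|\le\delta\}$ has mass at most $m_j^{-1}\mathbf 1\{\delta\ge\delta_j\}$. For uniform covariates the mass is at most $Cm_j^{-1}\min\{1,(\delta/\delta_j)^{1/\beta}\}$, and in that case $\alpha_i\le1/\beta$. Either bound is at most
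\[
Cm_j^{-1}(\delta/\delta_j)^{\alpha_i}\le C'\delta^{\alpha_i}/\log T .
\]
So for large $T$, the mixture $Q_i$ is supported on the class $\gamma=g_i$.

\subsection{Lower bounding the regret under $Q_i$}

Let $\mathcal A_i=\{t_i\le T_i,\ t_{i+1}>T_{i+1}\}$ for $0\le i<N$. These events cover the sample space, since $t_0=0$ and $t_N=T>T_N$.

Let $\mathcal D_i$ consist of the random seed of the policy, and of the covariates and both rewards up to time $T_i$. The event $\mathcal A_i$ is determined by $\mathcal D_i$. On $\mathcal A_i$, the action at any time $t\in(T_i,T_{i+1}]$ is a function of $\mathcal D_i$ and of later covariates.

Fix a chosen cell $C$ in zone $i$, and condition on the whole instance except the sign of $C$. The two resulting laws $P_+$ and $P_-$ of $\mathcal D_i$ have Kullback--Leibler divergence $O(T_iw_i\delta_i^2)=O(T^{\tau_i-v_i})=o(1)$. By Pinsker's inequality, given that $X_t$ lies in the core of $C$,
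\[
P_+(\mathcal A_i,\,A_t=-1)+P_-(\mathcal A_i,\,A_t=1)\ge\tfrac12\big(P_+(\mathcal A_i)+P_-(\mathcal A_i)\big)-o(1).
\]
The chosen cores in zone $i$ have total mass of order $1/m_i$. Sum over them and over $t$, and average over the instance. The mean regret under $Q_i$ is then at least
\begin{equation}\label{eq:regretlb}
c\,T_{i+1}\frac{\delta_i}{m_i}\big(Q_i(\mathcal A_i)-o(1)\big),
\qquad\text{where}\qquad T_{i+1}\frac{\delta_i}{m_i}\asymp\frac{T^{\tau_{i+1}-g_iv_i}}{\log T}.
\end{equation}
It remains to find $i$ with $Q_i(\mathcal A_i)\ge1/N-o(1)$. For a static grid this is immediate, because the probability of $\mathcal A_i$ does not depend on the instance.

\subsection{Proving the indistinguishability}

Assume \eqref{eq:hidden}, and let $Q=Q_{N-1}$, which activates every zone. We compare the laws of $\mathcal D_i$ under $Q$ and $Q_i$. Given the covariates, rewards in different blocks are independent under both. Their laws differ only in the zones $j$ with $g_j<g_i$, where $Q_i$ produces fair coins.

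In such a zone, let $\Delta_C$ be the positive bump on a cell $C$. The likelihood ratio for placing this bump with a random sign is
\[
\ell_C=\frac12\sum_{\varsigma=\pm1}\ \prod_{t\le T_i:\,X_t\in C}\Big(1+2\varsigma\,\Delta_C(X_t)\big(2Y_t^{(1)}-1\big)\Big).
\]
Given the covariates, under $Q_i$ the $\ell_C$ are independent with mean $1$. Their second moments are
\[
\frac12\prod_t\big(1+4\Delta_C(X_t)^2\big)+\frac12\prod_t\big(1-4\Delta_C(X_t)^2\big).
\]
Averaging over the covariates, the conditional variance of $\ell_C$ has expectation at most $\cosh(4T_iw_j\delta_j^2)-1=O(T^{2(\tau_i-v_j)})$.

The likelihood ratio of a block is the average of its $m_j$ variables $\ell_C$. We bound the divergence of each block by its $\chi^2$ divergence and sum over blocks. Zone $j$ contributes at most
\[
C\,m_j^{-2}w_j^{-1}T^{2(\tau_i-v_j)}\le C'\,T^{2\tau_i-(2g_j+1)v_j}=o(1)
\]
to the Kullback--Leibler divergence of $Q$ from $Q_i$. Hence $Q_i(\mathcal A_i)\ge Q(\mathcal A_i)-o(1)$ for every $i$. Since $\sum_iQ(\mathcal A_i)\ge1$, some $i$ has $Q_i(\mathcal A_i)\ge1/N-o(1)$. With \eqref{eq:regretlb}, this proves Proposition~\ref{prop:lower}.\qed

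\section{Discussion}\label{sec:discussion}

\subsection{A phase transition at regret $\sqrt T$}

The results single out $\gamma=1/2$, where the online minimax regret is $\sqrt T$. For harder classes, an instance cannot be difficult at a later scale without this being detectable earlier. Ignorance of the parameters then costs a bounded number of batches. For easier classes, the difficult parts of the covariate space are too sparse to be detected before they are resolved. Data-dependent grids then lose their advantage, and ignorance costs a constant fraction of the batch budget.

\subsection{Limitations and future directions}

The constant $c$ in Theorem~\ref{thm:joint} is very large, and we have not tried to optimize it. Almost all of it is spent in the coarse phase. It would be interesting to know whether a small absolute constant suffices, as it does for known smoothness. Theorem~\ref{thm:joint} also leaves open the boundary case $\bar\gamma=1/2$, and we have not determined the cost of unknown smoothness above the threshold. Finally, all our results concern two arms, $\beta\le1$, finite margin parameters, and fixed $M$ as $T$ grows.

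\appendix

\section{Proofs for the estimation routines}\label{app:routines}

\begin{proof}[Proof of Lemma~\ref{lem:survey}]
If $\sigma\ge1$, take $F=0$. Otherwise let $F$ be the average of the $\xi_t$ in each cell, clipped to $[-1,1]$, and let it be zero on cells without observations. By Chernoff's bound, a cell of positive mass receives at least $\frac12\underline c\,\sigma^{-2}\log^3T$ observations, except with probability $e^{-c\log^3T}$. Given that count, Hoeffding's inequality bounds the error by $\sigma$, with a failure probability of the same form. A union bound over at most $T^2$ cells completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Put $\theta_C=w^{-1}\int_C(\Delta-F)\,dP_X$. The comparison of $\mu$ with the integral follows from Assumption~\ref{as:cov}.

Let $n'=n\log T$. Take $k$ groups of rounds with independent $\mathrm{Poisson}(n')$ sizes, and define
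\[
Z_{C,r}=\frac1{n'w}\sum_{t\in\text{group }r}\big(\xi_t-F(X_t)\big)\mathbf 1\{X_t\in C\},\qquad
Z=\sum_{C\subset S}w\prod_{r=1}^kZ_{C,r}.
\]
The $Z_{C,r}$ are independent, with mean $\theta_C$ and variance at most $y=9\bar c/(n'w)$. So $\mathbb EZ=\mu$. For $x,y\ge0$ we have $(x+y)^k-x^k\le x^k/100+C_ky^k$. Therefore, for large $T$,
\[
\operatorname{Var}Z\le\sum_{C\subset S}w^2\big[(\theta_C^2+y)^k-\theta_C^{2k}\big]\le\frac{\mu^2}{100}+C_k\,w|S|\,y^k\le\frac{\mu^2+\nu^2}{100}.
\]
By Chebyshev's inequality, $|Z-\mu|\le(\mu+\nu)/2$ with probability at least $0.96$. Reserve $\lceil2n'\rceil$ rounds for each group and truncate a group that exceeds this length. This changes $Z$ with probability $o(1)$. The median of $\lceil\log^2T\rceil$ independent copies of $Z$ has the required accuracy, except with probability $e^{-c\log^2T}$.
\end{proof}

\section{Analysis of the recursion}\label{app:rec}

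In this appendix the constants do not depend on $M$.

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
With $\eps_i=1-u_i$, the recursion reads $\eps_{i+1}=\max_g\{g\eps_i-r_M(g)\}$. Put $a_\pm=\log(1/\gamma_\pm)$, and let $y_i=\log(1/\eps_i)$ while $\eps_i>0$.

\emph{Upper bound.} Suppose $\eps_{i+1}>0$, with maximizer $g=e^{-a}$. Then $(1-\gamma_+)g^{M-1}<\eps_i$. With $C=-\log(1-\gamma_+)$, this gives $y_i-C<Ma\le Ma_-$, and
\[
y_{i+1}\ge y_i+\max\{a_+,(y_i-C)/M\}.
\]
So $y_i-C$ reaches $Ma_+$ within $M+O(1)$ steps. After that it grows by a factor of at least $1+1/M$ per step, and it must stay below $Ma_-$. This allows at most $M\log(a_-/a_+)+O(1)$ further steps.

\emph{Lower bound.} Put $x_i=y_i+\log M+1$. While $x_i\le(M-1)a_-$, choose $g=e^{-a}$ with $a=\max\{a_+,(x_i-1)/(M-1)\}$. Then $r_M(g)\le g^M\le g\eps_i/M$, so $\eps_{i+1}\ge g\eps_i(1-1/M)>0$. It follows that
\[
x_{i+1}\le x_i+\frac{\max\{(M-1)a_++1,\ x_i\}}{M-1}.
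\]
Starting from $x_0=1+\log M$, it takes at least $M-O(\log M)$ steps to reach $(M-1)a_++1$, and the overshoot is $O(1)$. It then takes at least $M\log(a_-/a_+)-O(1)$ further steps to exceed $(M-1)a_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inflation}]
\emph{Static grids.} Apply Proposition~\ref{prop:lower} with $N=M$, $g_0=\dots=g_{M-2}=\gamma_+$, $g_{M-1}=\gamma_-$ and $\psi\ge0$. We have
\[
1-u_{M-1}=\frac{\gamma_+^{M-1}}{G_M(\gamma_+)}-\psi\,G_{M-1}(\gamma_+)\ge\frac{\gamma_+^{M-1}}2-2\psi .
\]
Hence $1-u_M\ge\gamma_-\gamma_+^{M-1}/2-\gamma_-^M-2\psi$. For large $M$ this is positive when $\psi=c\gamma_+^M$ with $c$ small.

\emph{Adaptive grids.} The sequence used to prove $\Nad_M>M$ still has $u_M<1$ for small $\psi>0$. So $\psi_M^{\rm ad}>0$.

For the upper bound, run \alg{} with $N=M$ and offset $\psi$. By Section~\ref{sec:upper}, its regret is $\lesssim T^{h_M(\gamma)+\psi}$ unless $\eps_M>0$ and no batch is decisive. In that case put $x=\log(\gamma_+/\gamma)$. Then $\log(\hg_i/\gamma)\le x$ for all $i$. Since $\eps_i\le2^{-i}$, also $\log(\hg_i/\gamma)\le2^{2-i}$ for $i\ge2$. The sum of these logarithms is at most $Cx\log(e+1/x)$, and $x$ is bounded. Now \eqref{eq:unroll} with $j=0$ and $l=M$ gives
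\[
\eps_M\le\gamma^M\Big(\prod_{i<M}\frac{\hg_i}{\gamma}-1\Big)-\psi
\le C'\gamma_+^Me^{-Mx}x\log(e+1/x)-\psi
\le C''\gamma_+^M\frac{\log M}{M}-\psi .
\]
For $\psi=C''\gamma_+^M(\log M)/M$, this contradicts $\eps_M>0$.
\end{proof}

\end{document}
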